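\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\cF}{\mathcal F}

\title{A Short Proof of the Heavy Traffic Limit\\ for Ticket and Standard Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a standard queue, a customer who abandons disappears from the line at once.
In a ticket queue, the abandoned ticket is counted until its number is called,
and meanwhile it affects whether newcomers balk. Jennings and Pender proved that
in heavy traffic the two systems converge together to one regulated
Ornstein--Uhlenbeck process.

We give a short, self-contained proof of their theorem at full generality. Up to
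negligible errors, the two workloads are the image of the same input under the
same Lipschitz map. The errors are controlled by one martingale estimate, in
which each customer's loss probability is weighted by the next interarrival time.
The proof needs neither a tightness argument for the queueing processes nor a
pathwise comparison of the two systems.
\end{abstract}

\section{Introduction}

Pharmacies and government offices often replace a physical line by numbered
tickets. A newcomer compares the next ticket with the number being served and
decides whether to stay or to balk. A customer who stays may later lose patience
and renege. In a physical line, or \emph{standard queue}, everyone sees this
happen. In a \emph{ticket queue} nobody knows until the number is called, so the
line looks longer than it is. How much does this misinformation matter?

Xu, Gao and Ou \cite{XGO} studied the question in a Markov chain model. Later work
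on ticket queues treats customer behavior \cite{KGX} and staffing \cite{XXYZ}.
Jennings and Pender \cite{JP} allowed general distributions and showed that in
heavy traffic the difference vanishes on the diffusion scale. Built from the same
customers, the two queues converge jointly to the same regulated
Ornstein--Uhlenbeck (ROU) process.

Their proof, the only one we know of the full theorem, starts from the balance
equation for the queue length and passes through seventeen intermediate results.
These include a chain of three auxiliary reneging processes, a limit for the busy
time, and a stopping time argument that couples the two systems. They also include
a proof of tightness, which is combined with the Skorohod representation theorem
to identify the drift. The proof given here avoids all of these steps. It rests on
three observations.

First, the workload does not depend on when an abandonment is noticed, or on
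whether an unserved customer balked or reneged. In both systems it is driven by
the same potential input, less the work of the \emph{lost} customers. Once the lost
work is identified, the coupling is automatic.

Second, if customer $i$ has conditional loss probability $p_i$, we center its lost
work by $p_iu_{i+1}$, where $u_{i+1}$ is the next interarrival time normalized to
have mean one. The centered terms are martingale differences, and the centering
terms add up to an integral with respect to time. The drift thus appears directly,
with no Riemann sum left to approximate.

Third, the same estimate shows that few customers are lost during any one sojourn
time. This gives the equivalence of queue length and workload, which is all that
the balking rule requires.

The ingredients have precedents. The workload equation with reneging goes back to
Baccelli, Boyer and H\'ebuterne \cite{BBH}. Analyzing it by martingales and a
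generalized regulator map is the method of Ward and Glynn \cite{WG}, who treat
balking and reneging in separate models; see also \cite{RW,LWY}. Dai and He
\cite{DH} showed, for many-server queues, that stochastic boundedness is enough to
approximate abandonment by an integral of the queue length. Huang, Zhang and Zhang
\cite{HZZ} developed this into a general method for queues with reneging. Our
centering is a weighted form of the Daley--Miyazawa decomposition of a renewal
process \cite{DM}, which Atar and Miyazawa \cite{AM} applied in heavy traffic. The
block of customers $J(t)$ used below is the device behind Proposition~5.7 of
\cite{JP}. Our contribution is to combine these ideas so that one estimate
suffices. No result of these papers is assumed.

Section~\ref{sec:model} describes the two queues. Section~\ref{sec:main} states the
theorem and two classical preliminaries. Section~\ref{sec:proof} contains the
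proof, and Section~\ref{sec:end} notes what else it yields.

\subsection{Notation}

The subscript $\alpha$ is $S$ for the standard queue and $T$ for the ticket queue.
Processes are right continuous with left limits, and $\Rightarrow$ denotes weak
convergence, in the Skorohod $J_1$ topology for processes. We write $e(t)=t$ and
$\|f\|_t=\sup_{0\le s\le t}|f(s)|$, and $\int f$ is the function
$t\mapsto\int_0^tf(s)\,ds$. A sequence of random variables is $O_P(c_n)$ if, after
division by $c_n$, it is bounded in probability. It is $o_P(c_n)$ if the quotient
tends to zero in probability. Numbered statements of \cite{JP} refer to the arXiv
version of May 2015.

\section{The model basics}\label{sec:model}

The model is that of \cite{JP}. The $n$th system has one first-come-first-served
server, arrival rate $\lambda^n$ and service rate $\mu^n$.

\subsection{Random variables}

Let $(u_i)$, $(v_i)$, $(b_i)$, $(d_i)$, $i\ge1$, be mutually independent i.i.d.\
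sequences of nonnegative random variables. The $u_i$ and $v_i$ have mean one and
finite variances $\sigma_a^2$ and $\sigma_s^2$. Customer $i$ arrives at
$t^n_i=(u_1+\dots+u_i)/\lambda^n$ with service time $v_i/\mu^n$, balking tolerance
$b_i$ and deadline $d_i$. Put $t^n_0=0$ and $A^n(t)=\max\{i:t^n_i\le t\}$. The
distribution functions $F_b$ and $F_d$ of $b_i$ and $d_i$ vanish at zero and have
finite right derivatives there. Set
\[
  \theta=F_b'(0)+F_d'(0).
\]

\subsection{Initial conditions}

There are $Q^n_0$ initial customers, to whom we assign arrival time $0$. The $k$th
has service time $\hat v_k/\mu^n$ and residual deadline $\hat d_k$. The $\hat v_k$
are i.i.d.\ copies of $v_1$, and there are constants $\hat f,h_0>0$ with
\begin{equation}\label{eq:hatd}
  \Prob(\hat d_k\le h)\le \hat f h\qquad\text{for all $k$ and all $0<h\le h_0$}.
\end{equation}
As is implicit in \cite{JP}, the initial data $(Q^n_0,(\hat v_k),(\hat d_k))$ are
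independent of the four sequences above. We need no independence among $Q_0^n$,
$(\hat v_k)$ and $(\hat d_k)$. Let
\[
  \hat w^n_0=0,\qquad
  \hat w^n_k=\hat w^n_{k-1}+(\hat v_k/\mu^n)\,1(\hat d_k>\hat w^n_{k-1}).
\]
Initial customer $k$ reneges if $\hat d_k\le\hat w^n_{k-1}$, and the initial
workload is $W^n_0=\hat w^n_{Q^n_0}$.

\subsection{The queueing processes}

Let $Q^n_\alpha$ be the queue length and $W^n_\alpha$ the workload, that is, the
remaining service time of those customers present who will be served. Their left
limits at time zero are taken to be $Q^n_0$ and $W^n_0$. Customer $i$ balks if
$b_i\le Q^n_\alpha(t^n_i-)/\mu^n$. Otherwise it joins, and it reneges if
$d_i\le W^n_\alpha(t^n_i-)$. A customer who balks or reneges is called
\emph{lost}. With $\ell^n_{\alpha,i}$ the indicator that customer $i$ is lost,
\begin{equation}\label{eq:W}
  W^n_\alpha(t)=W^n_0+\sum_{i=1}^{A^n(t)}(1-\ell^n_{\alpha,i})\frac{v_i}{\mu^n}
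     -t+I^n_\alpha(t),
  \qquad I^n_\alpha(t)=\int_0^t1(W^n_\alpha(s)=0)\,ds .
\end{equation}

The process $Q^n_\alpha$ counts a served customer from arrival until service
completion, and never counts a balking customer. The two systems differ only in
how long they count a reneging customer. The standard queue does so until the
deadline, at time $t^n_i+d_i$ (or $\hat d_k$). The ticket queue does so until the
customer's turn, at time $t^n_i+W^n_T(t^n_i-)$ (or $\hat w^n_{k-1}$). In either
system, therefore,
\begin{equation}\label{eq:turn}
  \text{a lost customer is not counted once the work ahead of it has been completed.}
\end{equation}
In particular, $Q^n_\alpha(t)=0$ exactly when $W^n_\alpha(t)=0$.

\section{Comparing the queue processes}\label{sec:main}

We assume the heavy traffic conditions
\[
  \lambda^n/n\to\mu,\qquad \mu^n/n\to\mu\in(0,\infty),\qquad
  (\lambda^n-\mu^n)/\sqrt n\to\beta\in\mathbb R,
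\]
and define
\[
  \tilde Q^n_\alpha=Q^n_\alpha/\sqrt n,\qquad
  \tilde W^n_\alpha=\sqrt n\,W^n_\alpha,\qquad
  \tilde Y^n_\alpha=\mu^nI^n_\alpha/\sqrt n,\qquad
  \sigma^2=\mu(\sigma_a^2+\sigma_s^2).
\]
For a path $x$ with $x(0)\ge0$, let $(\Phi_\theta,\Psi_\theta)(x)$ be the pair
$(z,y)$ that satisfies
\begin{equation}\label{eq:reg}
  z=x-\theta{\textstyle\int}z+y\ge0,\qquad
  y(0)=0,\quad y\text{ nondecreasing},\quad \int_0^\infty z\,dy=0 .
\end{equation}
Lemma~\ref{lem:map} shows that there is exactly one such pair.

\subsection{A heavy traffic limit theorem}

\begin{theorem}[Jennings and Pender {\cite[Theorem 3.1]{JP}}]\label{thm:main}
If $Q^n_0/\sqrt n\Rightarrow\tilde Q_0$, then
\[
  \big((\tilde Q^n_S,\tilde W^n_S,\tilde Y^n_S),
       (\tilde Q^n_T,\tilde W^n_T,\tilde Y^n_T)\big)
  \Rightarrow
  \big((\tilde Q,\tilde Q/\mu,\tilde Y),(\tilde Q,\tilde Q/\mu,\tilde Y)\big).
\]
Here $(\tilde Q,\tilde Y)=(\Phi_\theta,\Psi_\theta)(\tilde Q_0+\beta e+\sigma B)$,
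and $B$ is a standard Brownian motion independent of $\tilde Q_0$. Thus $\tilde Q$
is the ROU process
\[
  d\tilde Q(t)=(\beta-\theta\tilde Q(t))\,dt+\sigma\,dB(t)+d\tilde Y(t).
\]
\end{theorem}

\begin{remark}
The statement in \cite{JP} also assumes that $\sqrt n\,W^n_0\Rightarrow\tilde
Q_0/\mu$ jointly with the initial queue length. Lemma~\ref{lem:init} shows that
this is automatic. We have also corrected two misprints in the arXiv version. Its
differential equation has the drift $-\theta(\beta/\theta-\tilde Q)$, whose sign is
opposite to the one given by $\Phi_\theta$. It also has
$\sigma=\mu(\sigma_a^2+\sigma_s^2)^{1/2}$, whereas the stated scaling gives the
factor $\sqrt\mu$; see Lemma~\ref{lem:prim}(b). The two values agree when $\mu=1$.
\end{remark}

\subsection{Preliminaries}

The next two lemmas are classical and do not involve the queues. We include their
short derivations from textbook results \cite{B,CY}. The first concerns the
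potential net input, which is common to both systems:
\[
  X^n(t)=\sum_{i=1}^{A^n(t)}v_i-\mu^nt .
\]

\begin{lemma}\label{lem:prim}
\textup{(a)} Let $(\zeta_i)$ be one of $(u_i)$, $(v_i)$, $(\hat v_i)$, and let
$k_n=O_P(n)$ and $m_n=O_P(\sqrt n)$ be random. Then
\[
  \max_J\Big|\sum_{i\in J}(\zeta_i-1)\Big|=o_P(\sqrt n),
\]
where $J$ ranges over the integer intervals in $[1,k_n]$ with $|J|\le m_n$. In
particular, $\max_{i\le k_n}\zeta_i=o_P(\sqrt n)$.

\textup{(b)} $X^n/\sqrt n\Rightarrow\beta e+\sigma B$, and
$\|A^n-\lambda^ne\|_t=O_P(\sqrt n)$ for each $t$.
\end{lemma}

\begin{proof}
By Donsker's theorem, $n^{-1/2}\sum_{i\le nt}(\zeta_i-1)$ converges to a continuous
process. For each $K$, its largest oscillation over subintervals of $[0,K]$ of
length $K/\sqrt n$ therefore tends to zero in probability. This gives (a). For (b),
the law of large numbers gives $A^n/n\to\mu e$ uniformly on compact sets, and
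\[
  X^n(t)=\sum_{i=1}^{A^n(t)}(v_i-u_i)+(\lambda^n-\mu^n)t
         -\lambda^n\big(t-t^n_{A^n(t)}\big).
\]
The last term is at most $u_{A^n(t)+1}$ in size, so it is negligible by (a).
Donsker's theorem and the random time change theorem show that the sum, divided by
$\sqrt n$, converges to $(\sigma_a^2+\sigma_s^2)^{1/2}B(\mu\,\cdot)$, which has the
law of $\sigma B$. The claim about $A^n$ follows from the case $v_i\equiv1$,
$\mu^n=\lambda^n$.
\end{proof}

\begin{lemma}\label{lem:map}
The map $(\Phi_\theta,\Psi_\theta)$ is well defined and measurable, and it is
Lipschitz for $\|\cdot\|_t$ for each $t$.
\end{lemma}

\begin{proof}
By Skorohod's reflection lemma, \eqref{eq:reg} is equivalent to
$z=\Gamma(x-\theta\int z)$ together with $y=z-x+\theta\int z$. Here
$\Gamma f(t)=f(t)+\sup_{s\le t}\max(-f(s),0)$, so that
$\|\Gamma f-\Gamma g\|_t\le2\|f-g\|_t$. Picard iteration produces a solution that is
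measurable in $x$. Gronwall's inequality gives
$\|z-z'\|_t\le2\exp(2\theta t)\|x-x'\|_t$ for solutions with inputs $x$ and $x'$.
The bound for $y$ follows from its formula.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix $\alpha$ and a horizon $\tau>0$, and drop $n$ and $\alpha$ from the notation.
We measure work in units of the mean service time. Put $V=\mu^nW$ and
$V_0=\mu^nW_0$, and let
\[
  L(t)=\sum_{i=1}^{A(t)}v_i\ell_i,\qquad N(t)=\sum_{i=1}^{A(t)}\ell_i
\]
be the lost work and the number of lost arrivals. Equation \eqref{eq:W} becomes
\begin{equation}\label{eq:V}
  V=V_0+X-L+\mu^nI .
\end{equation}
Our aim is to show that $Q\approx V$ and $L\approx\theta\int V$, with errors
$o_P(\sqrt n)$.

The processes $A$, $X$, $L$, $N$ and all integrals are zero at $0-$. We write
$\|f\|=\max(\|f\|_\tau,|f(0-)|)$, which bounds all values and left limits of $f$ up
to time $\tau$. Let $\Delta$ be the largest among the $u_i$ and $v_i$ with
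$i\le A(\tau)+1$, the $\hat v_k$ with $k\le Q_0$, and the jumps of $X$ on
$[0,\tau]$. By Lemma~\ref{lem:prim} and the continuity of the limit of
$X/\sqrt n$,
\[
  \Delta=o_P(\sqrt n).
\]

\subsection{Asymptotic boundedness}

When $W(t)>0$, let $J(t)$ be the block of consecutive customers, lost or not, that
runs from the one in service at time $t$ through the last to have arrived by time
$t$. Let $a(t)$ be the arrival time of its first member. When $W(t)=0$, put
$J(t)=\emptyset$ and $a(t)=t$. By \eqref{eq:turn}, $Q(t)$ counts only members of
$J(t)$, and it counts every member that is not lost.

\begin{lemma}\label{lem:bdd}
For $t\le\tau$ we have $t-a(t)\le\|W\|$. Moreover $\|V\|$, $\|Q\|$ and
$\sup_{t\le\tau}|J(t)|$ are $O_P(\sqrt n)$, and so $\|W\|=O_P(n^{-1/2})$.
\end{lemma}

\begin{proof}
The customer in service at time $t$ leaves by time $a(t)+W(a(t))$, which proves
the first claim. Next, $V_0\le\sum_{k\le Q_0}\hat v_k=O_P(\sqrt n)$ by
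Lemma~\ref{lem:prim}(a). Given $t\le\tau$, let
$s=\sup(\{0\}\cup\{r\le t:V(r)=0\})$. Then $I(t)=I(s)$. Since $V$ has no downward
jumps, $V(s-)=0$ if $s>0$, while $V(0-)=V_0$. As $L$ is nondecreasing,
\eqref{eq:V} gives
\[
  V(t)\le V(s-)+X(t)-X(s-)\le V_0+2\|X\|=O_P(\sqrt n).
\]
Finally,
\[
  Q(t)\le|J(t)|\le Q_0+A(t)-A(a(t)-)
  \le Q_0+\lambda^n\|W\|+2\|A-\lambda^ne\|=O_P(\sqrt n).\qedhere
\]
\end{proof}

\subsection{Abandonment and balking frequencies}

Let $\hat N$ be the number of initial customers who renege, and let $\hat L$ be the
sum of their $\hat v_k$.

\begin{lemma}\label{lem:init}
$\hat N=O_P(1)$, $\hat L=o_P(\sqrt n)$, and $V_0=Q_0+o_P(\sqrt n)$.
\end{lemma}

\begin{proof}
For large $K$, the event $\{Q_0\le K\sqrt n,\ W_0\le K/\sqrt n\}$ has probability
close to one, uniformly in $n$. On this event
$\hat N\le\sum_{k\le K\sqrt n}1(\hat d_k\le K/\sqrt n)$. By \eqref{eq:hatd}, this
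sum has mean at most $\hat fK^2$ for large $n$. Hence $\hat N=O_P(1)$ and
$\hat L\le\hat N\Delta=o_P(\sqrt n)$. Since $V_0=\sum_{k\le Q_0}\hat v_k-\hat L$,
Lemma~\ref{lem:prim}(a) gives the last claim.
\end{proof}

We turn to the later customers. For $i\ge0$ let
\[
  p_i=1-\big(1-F_b(Q(t_i-)/\mu^n)\big)\big(1-F_d(W(t_i-))\big),
  \qquad \Lambda(t)=\lambda^n\int_0^tp_{A(s)}\,ds .
\]
By Lemma~\ref{lem:bdd}, the arguments of $F_b$ and $F_d$ are $O_P(n^{-1/2})$,
uniformly in $i\le A(\tau)$. Differentiability at zero therefore gives
\begin{equation}\label{eq:p}
  p_i=F_b'(0)\,Q(t_i-)/\mu^n+F_d'(0)\,W(t_i-)+o_P(n^{-1/2})
  \qquad\text{uniformly in }i\le A(\tau).
\end{equation}
In particular, $p^*=\max_{i\le A(\tau)}p_i$ is $O_P(n^{-1/2})$. The next result is
the key estimate.

\begin{proposition}\label{prop:loss}
$\|L-\Lambda\|$ and $\|N-\Lambda\|$ are $o_P(\sqrt n)$.
\end{proposition}

\begin{proof}
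Let $\cF_i$ be generated by the initial data, by $(v_j,b_j,d_j)_{j\le i}$, and by
$u_1,\dots,u_{i+1}$. For $i\ge1$, the variables $Q(t_i-)$ and $W(t_i-)$ are
$\cF_{i-1}$-measurable, while $v_i,b_i,d_i,u_{i+1}$ are independent of one another
and of $\cF_{i-1}$. So $v_i\ell_i$ and $p_iu_{i+1}$ both have conditional mean $p_i$
given $\cF_{i-1}$, and
\[
  \xi_i=(v_i\ell_i-p_iu_{i+1})\,1(p_i\le n^{-1/4})
\]
is a martingale difference sequence. With $C=\Exp v_1^2+\Exp u_1^2$,
\[
  \Exp[\xi_i^2\mid\cF_{i-1}]
  \le\big(p_i\,\Exp v_1^2+p_i^2\,\Exp u_1^2\big)\,1(p_i\le n^{-1/4})\le Cn^{-1/4}.
\]
Doob's $L^2$ inequality yields
\[
  \Exp\max_{k\le2\mu\tau n}(\xi_1+\dots+\xi_k)^2\le8C\mu\tau\,n^{3/4}=o(n).
\]
With probability tending to one, $A(\tau)\le2\mu\tau n$ and $p^*\le n^{-1/4}$. Hence
\[
  L(t)=\sum_{i=1}^{A(t)}p_iu_{i+1}+o_P(\sqrt n)\qquad\text{uniformly in }t\le\tau .
\]
Now $p_iu_{i+1}=\Lambda(t_{i+1})-\Lambda(t_i)$ exactly, so the sum telescopes to
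$\Lambda(t_{A(t)+1})-\Lambda(t_1)$. This differs from $\Lambda(t)$ by at most
$u_1+u_{A(t)+1}\le2\Delta$, which proves the claim for $L$. For $N$, replace the
factor $v_i$ in $\xi_i$ by $1$.
\end{proof}

\subsection{State space collapse}

\begin{proposition}\label{prop:ssc}
$\|Q-V\|=o_P(\sqrt n)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:init} covers the value at $0-$. For $0\le t\le\tau$, let $v(J(t))$ be
the sum of the $v_i$ and $\hat v_k$ over the members of $J(t)$. We compare $Q(t)$
with $|J(t)|$, then $|J(t)|$ with $v(J(t))$, and then $v(J(t))$ with $V(t)$.

A lost member of $J(t)$ is either an initial customer or an arrival in $[a(t),t]$.
Also $\Lambda(t)-\Lambda(a(t))\le\lambda^np^*\|W\|$ by Lemma~\ref{lem:bdd}. Therefore
\[
  0\le|J(t)|-Q(t)\le\hat N+N(t)-N(a(t)-)
  \le\hat N+2\|N-\Lambda\|+\lambda^np^*\|W\|.
\]
Similarly, $v(J(t))-V(t)$ consists of the work of the lost members and the work
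already done on the customer in service, so
\[
  0\le v(J(t))-V(t)\le\Delta+\hat L+2\|L-\Lambda\|+\lambda^np^*\|W\|.
\]
Here $\lambda^np^*\|W\|=O_P(n\cdot n^{-1/2}\cdot n^{-1/2})=O_P(1)$. By
Lemma~\ref{lem:init} and Proposition~\ref{prop:loss}, both upper bounds are
$o_P(\sqrt n)$. Finally, $J(t)$ is the union of an interval of initial customers
and an interval of later ones. Lemmas~\ref{lem:bdd} and~\ref{lem:prim}(a) give
$v(J(t))-|J(t)|=o_P(\sqrt n)$ uniformly in $t\le\tau$.
\end{proof}

\subsection{Convergence to the diffusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:p} and Proposition~\ref{prop:ssc}, $p_i=\theta W(t_i-)+o_P(n^{-1/2})$
uniformly in $i\le A(\tau)$. Let $s\le\tau$ and $i=A(s)$. Between $t_i-$ and $s$ the
workload rises by at most $\Delta/\mu^n$ and falls by at most $\Delta/\lambda^n$.
Hence
\[
  p_{A(s)}=\theta W(s)+o_P(n^{-1/2})\qquad\text{uniformly in }s\le\tau .
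\]
Multiply by $\lambda^n$ and integrate. Since $\lambda^n/\mu^n\to1$ and
$\|V\|=O_P(\sqrt n)$, we get $\|\Lambda-\theta\int V\|=o_P(\sqrt n)$. By
Proposition~\ref{prop:loss} and Lemma~\ref{lem:init}, the process
$\varepsilon=(V_0-Q_0)-(L-\theta\int V)$ then satisfies
$\|\varepsilon\|=o_P(\sqrt n)$. Equation \eqref{eq:V} reads
\[
  V=(Q_0+X+\varepsilon)-\theta{\textstyle\int}V+\mu^nI ,
\]
and $I$ increases only when $V=0$. Thus
\[
  \big(V/\sqrt n,\ \tilde Y^n_\alpha\big)
  =(\Phi_\theta,\Psi_\theta)\big((Q_0+X+\varepsilon)/\sqrt n\big).
\]
Now define
\[
  (Z^n,U^n)=(\Phi_\theta,\Psi_\theta)\big((Q^n_0+X^n)/\sqrt n\big),
\]
which does not depend on $\alpha$. Lemma~\ref{lem:map},
Proposition~\ref{prop:ssc} and the identity
$V/\sqrt n=(\mu^n/n)\tilde W^n_\alpha$ give
\begin{equation}\label{eq:close}
  \|\tilde Q^n_\alpha-Z^n\|_\tau+\|\mu\tilde W^n_\alpha-Z^n\|_\tau
  +\|\tilde Y^n_\alpha-U^n\|_\tau\to0
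\end{equation}
in probability, for both values of $\alpha$ and every $\tau$.

Since $Q^n_0$ and $X^n$ are independent, Lemma~\ref{lem:prim}(b) gives
$(Q^n_0+X^n)/\sqrt n\Rightarrow\tilde Q_0+\beta e+\sigma B$, with $B$ independent of
$\tilde Q_0$. Convergence in $J_1$ to a continuous path is uniform on compact sets,
so $(\Phi_\theta,\Psi_\theta)$ is continuous at continuous paths by
Lemma~\ref{lem:map}. The continuous mapping theorem gives
$(Z^n,U^n)\Rightarrow(\tilde Q,\tilde Y)$. Together with \eqref{eq:close}, this is
the joint convergence claimed.
\end{proof}

\section{Conclusions and extensions}\label{sec:end}

The two queues have a common limit because each is close to the single process
$Z^n$, which is built without reference to balking or reneging decisions.

The proof uses only two facts about how reneging customers are counted: property
\eqref{eq:turn}, and the $\cF_{i-1}$-measurability of $Q(t_i-)$. The theorem
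therefore holds, jointly, for any finite family of counting rules with these
properties. An example is a ticket queue whose abandoned tickets are cancelled at
fixed inspection times if they have not yet been called. The proof also shows that
$\|N-\theta\int Q\|=o_P(\sqrt n)$, so the number of lost customers, divided by
$\sqrt n$, converges to $\theta\int\tilde Q$ in both systems.

The centering in Proposition~\ref{prop:loss} does use the renewal structure of the
arrivals, which is part of the model of \cite{JP}. More general arrival processes,
such as those in \cite{DH,HZZ}, would need a different argument at that step.

\end{document}
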